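\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}
\newcommand{\h}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Linear hypergraphs with no Berge copy of a given tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri and Salia extended the Erd\H{o}s--Gallai theorem to linear triple systems. We prove the corresponding extension of the Erd\H{o}s--S\'os theorem, in every uniformity. For each $r\ge3$ there is $\mu>0$ such that, if $T$ is a tree with $k$ edges and maximum degree at most $\mu k$, then an $n$-vertex linear $r$-uniform hypergraph with no Berge copy of $T$ has at most $\frac{k-1}{r(r-1)}n$ hyperedges. Equality holds exactly for disjoint unions of Steiner systems on $k$ vertices. The degree condition is best possible up to the value of $\mu$.
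\end{abstract}

\section{Introduction}

By the Erd\H{o}s--Gallai theorem~\cite{EG}, more than $\frac{k-1}{2}n$ edges on $n$ vertices force a path with $k$ edges. Erd\H{o}s and S\'os conjectured that they force every tree with $k$ edges. Disjoint copies of $K_k$ show that no smaller bound is possible. After many partial results, such as~\cite{Pok,RS1,RS2}, the conjecture was proved in 2026 by GPT-6 Astra; see~\cite{RioSco} for an account of the proof and~\cite{MV} for an extension to tight trees.

A hypergraph contains a \emph{Berge copy} of a graph $F$ if the vertices of $F$ can be mapped to distinct vertices, and the edges of $F$ to distinct hyperedges, so that incidences are preserved. Extremal problems for Berge paths were studied in~\cite{GKL,DGMT}, and for Berge trees in~\cite{GMP,GSTZ}. A hypergraph is \emph{linear} if every pair of vertices lies in at most one hyperedge, and it is a \emph{Steiner system} if every pair lies in exactly one. For linear hypergraphs, the Erd\H{o}s--Gallai theorem takes the following form.

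\begin{theorem}[Gy\H{o}ri and Salia~\cite{GS}]\label{thm:GS}
For $k\ge4$, an $n$-vertex linear $3$-uniform hypergraph with more than $\frac{k-1}{6}n$ hyperedges contains a Berge path with $k$ edges.
\end{theorem}

The bound is attained by disjoint unions of Steiner systems on $k$ vertices. These contain no Berge copy of any tree with $k$ edges, so one may ask whether they are extremal for other trees as well, as cliques are among graphs. The Erd\H{o}s--S\'os theorem does not answer this. In an $r$-uniform hypergraph, choosing one pair from each hyperedge loses a factor $\binom r2$, while keeping all pairs gives a tree that may use a hyperedge several times. Related work on linear hypergraphs~\cite{GRS,AV} forbids hypertrees, in which the hyperedges may meet only as prescribed. We know of no earlier bound with the correct leading constant for general Berge trees.

We now fix notation. Let $\h$ be a linear $r$-uniform hypergraph. Its \emph{shadow} is the graph of all pairs that lie in a hyperedge. Edges, adjacency, degrees $d(v)$ and neighbourhoods $N(v)$ in $\h$ always refer to the shadow. Thus $v$ lies in $d(v)/(r-1)$ hyperedges. The hyperedge containing an edge $uv$ is denoted by $h(uv)$. An \emph{embedding} of a forest is an injective map of its vertices that sends its edges to edges lying in distinct hyperedges; we say that it \emph{uses} these hyperedges. Throughout, $T$ is a tree with $k$ edges and maximum degree $\Delta$, and $\deg(t)$ denotes a degree in a tree.

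\section{Main results}

We answer the question for every uniformity and for trees of up to linear maximum degree.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is $\mu>0$ with the following property. Let $T$ be a tree with $k$ edges and maximum degree at most $\mu k$. Then every $n$-vertex linear $r$-uniform hypergraph with no Berge copy of $T$ has at most
\[
\frac{k-1}{r(r-1)}\,n
\]
hyperedges. Equality holds if and only if the hypergraph is a disjoint union of Steiner systems on $k$ vertices.
\end{theorem}

By Wilson's theorem~\cite{Wil}, such Steiner systems exist for all large $k$ with $r-1\mid k-1$ and $r(r-1)\mid k(k-1)$. For these $k$ the bound is attained whenever $k\mid n$.

\begin{remark}\label{rem:degree}
Unlike in graphs, a degree condition is necessary, and $\mu$ cannot exceed $1/r$. Take many disjoint copies of the grid $[r-1]^{\Delta-1}$. For each of the $\Delta-1$ directions, add one new vertex to all lines in that direction. The resulting linear $r$-uniform hypergraph has $(\Delta-1)(n-\Delta+1)/(r-1)$ hyperedges. It has no Berge copy of a tree with two adjacent vertices of degree $\Delta$. For large $n$ this exceeds the bound as soon as $\Delta-1>(k-1)/r$.
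\end{remark}

The main step towards Theorem~\ref{thm:main} is a stability theorem. Its analogue for graphs is false, as unbalanced complete bipartite graphs show.

\begin{theorem}\label{thm:stab}
For every $r\ge3$ and $\theta>0$ there is $\mu>0$ with the following property. Let $T$ be a tree with $k$ edges and maximum degree at most $\mu k$. Let $\h$ be a linear $r$-uniform hypergraph with no Berge copy of $T$ whose shadow has average degree at least $(1-\mu)k$. Then some set of at most $(1+\theta)k$ vertices spans more than $(1-\theta)k^2/2$ edges of the shadow.
\end{theorem}

To prove Theorem~\ref{thm:stab}, we map $T$ into $\h$ by a branching random walk. A step from $u$ hits a given vertex with probability at most $1/d(u)$, and the stationary mean of $1/d(u)$ is the reciprocal of the average degree. So the expected load on each vertex is at most about $1$. We reduce the loads below $1$ using the absence of near-cliques, and then round this fractional embedding to a Berge copy.

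The Erd\H{o}s--S\'os theorem is not used, but the averaging just described was suggested by its counting proof. Separating dense from expanding hosts, and extremal from non-extremal ones, follows earlier work on that conjecture~\cite{Pok,RS1,RS2}. Random walks were used to embed trees in~\cite{SV}, and the distinction between leaves and bare paths is from~\cite{Kri}. Besides standard probabilistic tools and Cheeger's inequality, we need two results.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For every $q$ and $\eps>0$ there is $\alpha>0$ such that the following holds. Give non-negative weights to a family of sets of size at most $q$. Suppose that the sets containing any one element have total weight at most $1$, and the sets containing any two elements have total weight at most $\alpha$. Then the family has pairwise disjoint members whose number is at least $1-\eps$ times its total weight.
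\end{theorem}

\begin{theorem}[Erd\H{o}s and Spencer~\cite{ES}; Lu and Sz\'ekely~\cite{LS}]\label{thm:lll}
Take a uniformly random bijection between two finite sets, and a family of events, each prescribing its values at some points. Call two events related if they involve a common element of the domain or of the range. If the events related to any one event, itself included, have total probability at most $1/4$, then with positive probability none of the events occurs.
\end{theorem}

\section{Proof of Theorem~\ref{thm:stab}}

Suppose that the theorem fails for some $r$ and $\theta$; we may assume $\theta<1/10$. Then there is a sequence of pairs $(\h,T)$ with $k\to\infty$ and $\Delta=o(k)$, in which $\h$ has average degree at least $(1-o(1))k$, has no Berge copy of $T$, and satisfies:
\begin{equation}\label{eq:N}
\text{no set of at most $(1+\theta)k$ vertices spans more than $(1-\theta)k^2/2$ edges.}
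\end{equation}
Constants are independent of $k$, and we pass to subsequences without comment. A subgraph of the shadow with minimum degree at least $rk$ would allow us to embed $T$ greedily. Hence
\begin{equation}\label{eq:greedy}
\text{any $m\ge1$ vertices span fewer than $rkm$ edges.}
\end{equation}

\subsection{Choosing the host}

\begin{claim}\label{cl:large}
For every $\eps>0$ there is $C$ such that, for large $k$, in every subhypergraph of $\h$, say on $n$ vertices, the degrees exceeding $Ck$ have sum at most $\eps kn$.
\end{claim}

\begin{proof}
Otherwise there are $\eps>0$ and a sequence of subhypergraphs that violate the claim with $C\to\infty$. By~\eqref{eq:greedy} we may assume that $\frac1{kn}\sum_{d(v)>Ck}d(v)$ converges for each fixed integer $C$. The limits are non-increasing in $C$ and are at least $\eps$. So we can choose a constant $C_0$ and $C_1=C_1(k)\to\infty$ as follows. Call $v$ \emph{small} if $d(v)\le C_0k$ and \emph{large} if $d(v)>C_1k$. The large vertices have degree sum at least $0.9\eps kn$, and the vertices of neither kind have degree sum at most $\eps kn/4$.

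By~\eqref{eq:greedy} there are at most $2rn/C_1$ large vertices, and $o(kn)$ hyperedges contain two of them. So at least $\eps kn/(2r)$ hyperedges consist of one large and $r-1$ small vertices. Keep only these, and put $c=\eps/(4r)$. Repeatedly delete small vertices lying in fewer than $ck$ hyperedges and large vertices lying in fewer than $\sqrt{C_1}\,k$. A non-empty hypergraph remains, and we embed $T$ in it.

Root $T$ and let $D$ be a large even constant. Let $Q$ consist of the root and the vertices whose depth lies in the least frequent even residue class modulo $D$. Take $O(1)$ vertices whose removal leaves components of order at most $ck/(8r)$. Add to $Q$ those of even depth, and the neighbours of those of odd depth. Then $Q$ is independent, $\abs Q\le ck/(8r)$, and each component of $T-Q$ has order at most $ck/(8r)$ and height less than $D$.

We map $Q$ to large vertices and everything else to small vertices, starting at the root. In each round we embed one component of $T-Q$ whose top vertex has an embedded parent, together with its children in $Q$. Let $U_0$ be the set of small vertices in hyperedges used in earlier rounds. Obtain $U_{j+1}$ from $U_j$ by adding all small vertices with at least $ck/4$ neighbours in $U_j$. Then $\abs{U_{j+1}}\le(1+4C_0/c)\abs{U_j}$, so $\abs{U_D}=O(k)$. The parent's image is large, so it lies in a hyperedge that avoids $U_D$. Map the top vertex to a small vertex of this hyperedge.

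Now let $u\notin U_{j+1}$ be a small image. Among its at least $ck$ hyperedges, fewer than $ck/4$ meet $U_j$. At most $ck/4$ contain an image of $Q$, and at most $ck/4$ contain another vertex of a hyperedge used in this round. Any remaining hyperedge is unused. It offers a new large vertex and, as $r\ge3$, a new small vertex outside $U_j$. So the round can be completed, and $T$ embeds, a contradiction.
\end{proof}

Put $\theta_1=\theta/(2r)$. The next claim applies to every subhypergraph of $\h$.

\begin{claim}\label{cl:outside}
Let $\abs X\le(1+\theta)k$, and let $Y$ be a set of at least $(1-\theta_1)k$ vertices, each of degree at least $(1-\theta_1)k$. Then at least $\theta_1k$ vertices of $Y$ have at least $\theta_1k$ neighbours outside $X$.
\end{claim}

\begin{proof}
Otherwise there are at least $(1-2\theta_1)k\cdot(1-r\theta_1)k/(r-1)$ pairs $(y,h)$ with $y\in Y\cap h$ and $h\setminus\{y\}\subseteq X$. A hyperedge inside $X$ is counted at most $r$ times and contains $r(r-1)$ ordered pairs of $X$. Any other counted hyperedge is counted once and contains $(r-1)(r-2)\ge r-1$ such pairs. So $X$ spans at least $(1-2\theta_1)(1-r\theta_1)k^2/2$ edges, contrary to~\eqref{eq:N}.
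\end{proof}

Passing to a subsequence, we may assume that $T$ is of one of two kinds.
\begin{itemize}
\item $T$ is \emph{light}: for every $x>0$ there is $D$ such that, for large $k$, the degrees in $T$ exceeding $D$ have sum at most $xk$. We root $T$ arbitrarily.
\item $T$ is \emph{heavy}: there are $\gamma>0$ and $D_k\to\infty$ such that the vertices of degree above $D_k$, called \emph{hubs}, have degree sum at least $\gamma k$. Then $T$ has at least $(\gamma-o(1))k$ leaves. We root $T$ so that the hubs of odd depth have degree sum at least $\gamma k/2$.
\end{itemize}
Choose $\eta>0$ small in terms of $r$, $\theta$ and, in the heavy case, $\gamma$. By Claim~\ref{cl:large} there is $0<\eta_1<\eta$ such that every $n$-vertex subhypergraph of average degree at least $(1-\eta_1)k$ satisfies one of the following:
\begin{itemize}
\item[(a)] at least $\eta_1n$ vertices have degree at least $(1+\eta_1)k$;
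\item[(b)] $\sum_v\abs{d(v)-k}\le\eta^3kn$.
\end{itemize}
Indeed, if (a) fails and $C$ corresponds to $\eps=\eta^3/4$, then $\sum_v(d(v)-k)_+\le(\eta_1+\eta_1C+\eta^3/4)kn$, which gives (b) for small $\eta_1$. Now choose $\delta>0$ small in terms of all earlier constants.

\begin{claim}\label{cl:host}
There are constants $c,C>0$ and a subhypergraph, on $n$ vertices say, with average degree at least $(1-\delta)k$, with all degrees in $[ck,Ck]$, and of one of the following types.
\begin{itemize}
\item \emph{Dense:} $n\le Ck$, and at least $ck\abs S$ edges leave every set $S$ with $\abs S\le n/2$.
\item \emph{Sparse:} for some $K=K(k)\to\infty$, at least $ck\abs S$ edges leave every set $S$ with $\abs S\le Kk$.
\end{itemize}
\end{claim}

\begin{proof}
By Claim~\ref{cl:large} we can make all degrees $O(k)$ while keeping the average degree above $(1-\delta/4)k$. Take a subhypergraph maximizing the ratio $\rho$ of hyperedges to vertices. Every vertex set $S$ meets at least $\rho\abs S$ of its hyperedges, so its minimum degree is $\Omega(k)$. If it is not sparse with $c=\delta/(4r^2)$, then along a subsequence some set $S$ with $\abs S=O(k)$ contains at least $\rho'\abs S$ hyperedges, where $\rho'=\rho-ck$.

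In that case take a subhypergraph inside $S$, with $n$ vertices and $e$ hyperedges, that maximizes $e/n^{1+\delta'}$, where $0<\delta'\le1/2$ is a small constant. This is a standard way to obtain expansion; compare~\cite{KS}. We have $n\ge e/n\ge\rho'(n/\abs S)^{\delta'}$. Hence $n/\abs S\ge(\rho'/\abs S)^2$, and the average degree is at least $(1-\delta)k$ if $\delta'$ is small. If we split the vertices into parts of sizes $xn$ and $(1-x)n$ with $x\le1/2$, then by maximality at least
\[
\bigl(1-x^{1+\delta'}-(1-x)^{1+\delta'}\bigr)e\ge(1-2^{-\delta'})xe
\]
hyperedges meet both parts. This gives the required expansion and minimum degree.
\end{proof}

Replace $\h$ by this subhypergraph, and call its vertex set $V$. From now on $c$ and $C$ denote positive constants that depend only on the choices made so far and may change from line to line.

Let $P$ be the transition matrix of the simple random walk on the shadow, and $\pi$ its stationary distribution. There is one exception: if $\h$ is dense and $T$ is light, we use the weighted walk from the next claim. In every case $P$ is reversible and $c/k\le P(u,v)\le C/k$ on all edges.

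\begin{claim}\label{cl:weights}
If $\h$ is dense, then there are positive edge weights with bounded ratios whose random walk satisfies $\pi(w)\le(1-\eta/2)/k$ for all $w$.
\end{claim}

\begin{proof}
Consider the network with two copies $v',v''$ of each vertex. It has arcs of capacity $1$ from the source to each $v'$ and from each $v''$ to the sink, and an arc $u'w''$ of capacity $1/(\eta k)$ for each ordered edge $(u,w)$. If there is a flow of value at least $(1+\eta)k$, give $uw$ the average of the flows on $u'w''$ and $w'u''$, plus $\eta/(4n)$. The weighted degrees are at most $1+\eta/4$ and sum to at least $(1+\eta)k$, as required.

Otherwise a minimum cut gives sets $X_1,X_2$ with $\abs{X_1}+\abs{X_2}\le(1+\eta)k$ such that at most $2\eta k^2$ ordered edges $(u,w)$ have $u\notin X_1$ and $w\notin X_2$. Put $A=X_1\cap X_2$ and $S=X_1\cup X_2$, and let $a=\abs A$, $s=\abs S$, $b=n-s$. In the rest of this proof, implied constants depend only on $r$.

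All but $2\eta k^2$ hyperedges either lie in $S$, or consist of one vertex outside $S$ and $r-1$ vertices of $A$. Those of the second kind contain at most $ab$ edges leaving $S$. By linearity and $r\ge3$ they also contain at most $a^2$ such edges. Thus
\[
(1-\eta)kn\le s^2+2\min\{ab,a^2\}+O(\eta k^2).
\]
In particular $n=O(k)$. Since $s+a\le(1+\eta)k$ and $s\ge a$, the left side is at least
\[
(s+a)(s+b)-O(\eta k^2)\ge s^2+a^2+2ab-O(\eta k^2).
\]
So $a^2=O(\eta k^2)$, and all but $O(\eta k^2)$ edges lie in $S$. There are at least $(1-\eta)^2k^2/2$ edges, which contradicts~\eqref{eq:N}.
\end{proof}

\begin{claim}\label{cl:mix}
For all $v,w$ and $j\ge1$ we have $\abs{P^j(v,w)/\pi(w)-1}\le Ce^{-cj}$ in the dense case, and $P^j(v,w)\le(Ce^{-cj}+o(1))/k$ in the sparse case.
\end{claim}

\begin{proof}
For any function $f$, the sum of $(f(u)+f(v))^2$ over the pairs of a hyperedge $h$ is at least $(r-2)\sum_{u\in h}f(u)^2$. Hence the eigenvalues of $P$ are at least $-1+c$, and at least $-1/2$ for the simple walk. In the dense case Cheeger's inequality bounds the second eigenvalue by $1-c$. The assertion follows because $P(v,w)/\pi(w)\le C$.

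In the sparse case we use the usual spectral profile argument~\cite{GMT}. Put $\langle f,g\rangle=\sum_vd(v)f(v)g(v)$ and $\mathcal E(f)=\sum_{uv}(f(u)-f(v))^2$, where the last sum is over edges. The eigenvalue bound gives $\|f\|^2-\|Pf\|^2\ge\mathcal E(f)/2$. Let $f\ge0$ and $\sum_vd(v)f(v)=1$. For $\tau=C/(Kk^2)$, the function $g=(f-\tau)_+$ is supported on at most $Kk$ vertices. Cheeger's inequality for such functions gives
\[
\mathcal E(f)\ge\mathcal E(g)\ge c\|g\|^2\ge c(\|f\|^2-2\tau).
\]
Thus $\|Pf\|^2-2\tau\le(1-c/2)(\|f\|^2-2\tau)$. The functions $f_j^v(w)=P^j(v,w)/d(w)$ satisfy $f^v_{j+1}=Pf^v_j$ and $\|f_1^v\|^2\le C/k^2$. So $\|f_j^v\|^2\le(Ce^{-cj}+o(1))/k^2$. Finally, $P^{i+j}(v,w)=d(w)\langle f_i^v,f_j^w\rangle$.
\end{proof}

We next define a set $B$, at whose vertices leaves will be attached last, and a set $Z^*$ of permitted starting points.
\begin{itemize}
\item If $T$ is light, put $B=\emptyset$ and $Z^*=V$.
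\item If $T$ is heavy and (a) holds, put $B=\{u:d(u)\ge(1+\eta_1)k\}$ and $Z^*=V$.
\item Otherwise we are in the \emph{regular case}, where $T$ is heavy and (b) holds. Put $B=\{u:\abs{d(u)-k}\le\eta k\}$, and let $Z^*$ consist of the vertices of $B$ with at most $\eta k$ neighbours outside $B$. By (b), $\abs B\ge(1-\eta^2)n$ and $\pi(Z^*)\ge1-4\eta$.
\end{itemize}
For a non-root vertex $t$ of $T$, let $a_t(u)=1/2$ if $t$ is a leaf and $u\in B$, and let $a_t(u)=1$ otherwise. Put $\bar g_t=\sum_ua_t(u)/\sum_ud(u)$. If $T$ is heavy, then the choice of $\eta$ and $\delta$ gives
\begin{equation}\label{eq:slack}
\frac1{\pi(Z^*)}\sum_t\bar g_t\le\frac{1-\gamma\abs B/(3n)}{(1-\delta)\pi(Z^*)}\le1-\delta .
\end{equation}

\subsection{Embedding a skeleton}

Choose, in this order and each in terms of all earlier constants, a small $\eps$, a large $j_0$, a small $\beta$, a large $j_1$ and a large even $\ell$. Put $\sigma=j_1^{-2}$ and $L=20\ell^2$. The implied constant in $O(\eps)$ never depends on $\eps$ or on later choices.

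The \emph{trunk} of $T$ consists of the vertices whose subtree has more than $L$ vertices. Deleting it leaves components of order at most $L$, called \emph{twigs}. For a twig vertex $t$, let $s(t)$ be the trunk vertex at which its twig hangs, and let $i(t)$ be the distance from $t$ to $s(t)$.

Call a trunk vertex \emph{special} if it is the root, or has at least two trunk children, or has at least $L$ vertices in its twigs. Trunk vertices with no trunk child are of the last kind. So there are at most $3k/L$ special vertices, and the other trunk vertices form at most $3k/L$ downward paths. On these paths, mark the vertices whose depth lies in a fixed even residue class modulo $\ell$. The subpaths between consecutive marked vertices are the \emph{segments}. The \emph{skeleton} $Q$ consists of the trunk vertices that are not inner vertices of segments. Then $\abs Q\le2k/\ell$. The vertices outside $Q$ are of three kinds.
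\begin{itemize}
\item The \emph{window} vertices are the inner vertices of segments within distance $j_1$ of an end, and the vertices of their twigs. By averaging, we choose the residue class so that there are at most $3(j_1+1)k/\ell\le\eps k$ of them.
\item The \emph{shallow} vertices are the twig vertices with $s(t)\in Q$ and $i(t)\le j_0$.
\item All others are \emph{deep}.
\end{itemize}
If $T$ is light, the neighbourhood of a sufficiently small linear set of vertices is again small. Applying this $j_0$ times, we see that for large $\ell$ there are at most $\eps k$ shallow vertices. If $T$ is heavy, then all hubs are special, and they have at most $6k/L$ trunk children. So at least $\gamma k/3$ twigs hang at skeleton vertices of odd depth.

For shallow $t$ define the function $f_t=P^{i(t)-1}(a_t/d)$ on $V$. Let $g_t=f_t$ if $s(t)$ has even depth, and $g_t=Pf_t$ otherwise. There are at most $2j_0+2$ distinct functions $g_t$, all with values in $[0,C/k]$. If $T$ is heavy, the $\pi$-mean of $g_t$ is $\bar g_t$.

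Round these functions to multiples of $\eps/k$. This partitions $Z^*$ into at most $M=(C/\eps)^{2j_0+2}$ classes. The classes of measure below $\eps/M$ have total measure at most $\eps$. So for heavy $T$, averaging gives a class $Z^0$ with $\pi(Z^0)\ge\eps/M$ and
\begin{equation}\label{eq:class}
\sum_{t\text{ shallow}}\max_{v\in Z^0}g_t(v)\le\frac1{\pi(Z^*)}\sum_{t\text{ shallow}}\bar g_t+O(\eps).
\end{equation}
For light $T$ put $Z^0=V$.

\begin{claim}\label{cl:core}
There is a non-empty $Z\subseteq Z^0$ with the following properties, where $Z'$ is the set of vertices with at least $\beta k$ neighbours in $Z$. Every $v\in Z$ has at most $\eps k$ neighbours outside $Z'$, and satisfies $P^\ell(v,Z)\ge\beta$.
\end{claim}

\begin{proof}
Start with $Z=Z^0$ and remove violating vertices one at a time. A vertex removed for the first reason is charged to more than $\eps k$ neighbours outside the current $Z'$. No vertex is charged more than $\beta k$ times. So these removals have measure at most $C\beta/\eps$.

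Let $X$ be the set removed for the second reason. By reversibility, $\sum_{v\in X}\pi(v)P^\ell(v,X)\le2\beta\pi(X)$. Since $\ell$ is even, the Cauchy--Schwarz inequality shows that this sum is at least $\pi(X)^2$. So $\pi(X)\le2\beta$. For small $\beta$ the total measure removed is less than $\eps/M$.
\end{proof}

For $U\subseteq V$, let $N_U(u)$ be the set of $w\in N(u)$ for which $h(uw)\setminus\{u\}$ avoids $U$. It misses at most $r\abs{N(u)\cap U}$ neighbours of $u$. Let $T^\circ$ be the forest $T[Q]$ in the dense case, and the whole trunk in the sparse case.

\begin{claim}\label{cl:skeleton}
There is an embedding $\phi$ of $T^\circ$ with the following properties, where $U$ consists of its images and all vertices of the hyperedges it uses.
\begin{itemize}
\item[(i)] $\abs{N(w)\cap U}\le\sigma k$ for all $w$.
\item[(ii)] If $T$ is heavy, then $\sum_{t\text{ shallow}}f_t(\phi(s(t)))\le\frac1{\pi(Z^*)}\sum_{t\text{ shallow}}\bar g_t+O(\eps)$.
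\item[(iii)] In the sparse case, $\sum_tP^{i(t)}(\phi(s(t)),w)\le2\eps$ for all $w$. The sum is over deep twig vertices with $i(t)\le j_0$.
\item[(iv)] In the regular case, $\sum_tP(\phi(s(t)),V\setminus N(u))\ge20\eta k$ for all $u\in B$. The sum is over shallow vertices with $i(t)=1$.
\end{itemize}
\end{claim}

\begin{proof}
We work downwards from the root, updating $U$ after each step, and we stop if (i) is violated. Skeleton vertices of even depth go to $Z$, and those of odd depth go to $Z'$. Start with any vertex of $Z$.

An odd skeleton vertex has its parent in $Q$, with image $v\in Z$ say. Map it by one step of $P$ from $v$, conditioned to land in $N_U(v)\cap Z'$. Its law is at most $(1+O(\eps))P(v,\cdot)$. An even skeleton vertex whose parent is in $Q$, with image $u\in Z'$, goes to any vertex of $N_U(u)\cap Z$. Such a vertex exists as $r\sigma<\beta$.

It remains to treat a segment whose upper end has image $v\in Z$. In the dense case we only map its lower end, to any vertex of $Z\setminus U$. This is possible since $\abs U\le r\abs Q<\beta k\le\abs Z$, and (i) is automatic. In the sparse case we map the segment by a $P$-walk $v=u_0,\dots,u_\ell$. We condition on the event that $u_\ell\in Z$, that $u_j\in N_U(u_{j-1})$ for all $j$, and that no $u_j$ lies in the hyperedge of an earlier step.

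For the unconditioned walk, $u_j\notin N_U(u_{j-1})$ has probability at most $(r-1)P^j(v,U)$. For $j\le j_1$ this is at most $C\sigma$, by (i). For $j>j_1$ it is at most $Ce^{-cj}+o(1)$, by Claim~\ref{cl:mix} and $\abs U\le rk+1$. So the event has probability at least
\[
\beta-Cj_1\sigma-Ce^{-cj_1}-o(1)\ge\beta/2 .
\]

We use the following observation, because $n$ may be much larger than $k$. Suppose that each of $O(k)$ random steps adds bounded non-negative amounts to at most $k^{O(1)}$ counters. Then, with probability $1-o(1)$, no counter exceeds the sum of the conditional means of its increments by more than $k^{2/3}$. To see this, apply Azuma's inequality to each counter from its first non-zero increment onwards. The expected number of counters that are ever increased is $k^{O(1)}$, so a union bound suffices.

Consider (i) in the sparse case. The skeleton steps and the first $j_1$ steps of the segments add at most $\sigma k/3$ vertices to $U$ in total. For a given $w$, the conditional mean of the contribution of a segment's later steps to $\abs{N(w)\cap U}$ is at most $(2/\beta)(Ce^{-cj_1}+o(1))\le\sigma/3$ per step. So the process stops with probability $o(1)$. Likewise, each term in (iii) has conditional mean at most $(2/\beta)(Ce^{-cj_1}+o(1))/k\le\eps/k$. Applying the observation to $k$ times that sum proves (iii) with probability $1-o(1)$.

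In (ii), a term with $s(t)$ of even depth is at most $\max_{Z^0}g_t$. A term with $s(t)$ of odd depth has conditional mean at most $(1+O(\eps))\max_{Z^0}g_t$. Each skeleton vertex contributes at most $CL\Delta/k=o(1)$. So~\eqref{eq:class} and Chebyshev's inequality for martingales give (ii) with probability $1-o(1)$.

For (iv), weight each odd skeleton vertex by the number of its twigs. The weights are $o(k)$ and sum to at least $\gamma k/3$. Weight pairs by the product of the two weights. Call $s,s'$ \emph{apart} if $\abs{N(\phi(s))\cup N(\phi(s'))}\ge(1+\theta_1/2)k$.

Suppose that $s$ is embedded before $s'$. With probability at least $1/2$ we have $\phi(s)\in B$. Given this, apply Claim~\ref{cl:outside} with $X=N(\phi(s))$ and $Y=N(v)\cap B$, where $v\in Z^*$ is the image of the parent of $s'$. It shows that $s,s'$ are apart with conditional probability at least $\theta_1/2$. Hence, with probability at least $\theta_1/8-o(1)$, the pairs that are apart carry at least a $\theta_1/8$ fraction of the weight.

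Assume this, and let $u\in B$. In each such pair, one image has at least $\theta_1k/5$ neighbours outside $N(u)$. From that image the walk leaves $N(u)$ with probability at least $\theta_1/6$. The skeleton vertices with such an image carry at least a $\theta_1/16-o(1)$ fraction of the weight. So the sum in (iv) is at least $\gamma\theta_1^2k/300\ge20\eta k$. All four properties therefore hold with positive probability.
\end{proof}

\subsection{A fractional embedding and its rounding}

Fix $\phi$ and $U$ from Claim~\ref{cl:skeleton}. Let $W\supseteq U$ satisfy $\abs{N(w)\cap W}\le2\sigma k$ for all $w$. Let $P_W$ be the walk $P$ with each step from a vertex $u$ conditioned to land in $N_W(u)$. Then $P_W\le(1+C\sigma)P$, so $P_W^j\le(1+\eps)P^j$ for $j\le j_0$. Applying this and Claim~\ref{cl:mix} to the last $j_0$ steps, we get for every $j\ge j_0$
\begin{equation}\label{eq:deep}
P_W^j(v,w)\le
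\begin{cases}
(1+O(\eps))\pi(w)&\text{in the dense case,}\\
O(\eps)/k&\text{in the sparse case.}
\end{cases}
\end{equation}

In the dense case, a \emph{bridge} between distinct $a,b\in U$ is a $P_W$-walk of length $\ell-1$ from $a$, conditioned to end in $N_W(b)$, followed by $b$. By~\eqref{eq:deep}, $P_W^j(v,\cdot)$ is within total variation distance $O(\eps)$ of $\pi$ for $j\ge j_0$. Also $\pi(N_W(b))\ge c$. So the conditioning multiplies probabilities by at most $C$. Moreover, for $j_1<j<\ell-j_1$ the $j$th vertex of the bridge has law
\begin{equation}\label{eq:bridge}
\frac{P_W^j(a,w)\,P_W^{\ell-1-j}(w,N_W(b))}{P_W^{\ell-1}(a,N_W(b))}\le(1+O(\eps))\pi(w).
\end{equation}

\begin{claim}\label{cl:reserve}
There is $R\subseteq V\setminus U$ such that every vertex has at most $\sigma k$ neighbours in $R$ and lies in $\Omega(k)$ hyperedges whose other vertices are all in $R$. In the dense case, moreover, any two vertices $a,b\in U$ are joined by $\Omega(k)$ Berge paths of length $\ell$ whose hyperedges lie in $R\cup\{a,b\}$, with no vertex of $R$ in hyperedges of two of these paths.
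\end{claim}

\begin{proof}
Put each vertex of $V\setminus U$ in $R$ independently, with a small constant probability. The first two properties fail at a given vertex with probability $e^{-\Omega(k)}$, and each such event is independent of all but $O(k^2)$ others. In the sparse case the local lemma finishes the proof.

In the dense case take $W=U$. A bridge is a Berge path with probability $1-o(1)$, and its hyperedges contain a given vertex outside $U$ with probability $O(1/k)$. So we can greedily find $\Omega(k)$ such paths whose hyperedges are, between different paths, disjoint outside $\{a,b\}$. They have all their other vertices in $R$ independently and with probability bounded away from zero. As $n=O(k)$, a union bound gives all the properties.
\end{proof}

From now on $W=U\cup R$. Call the components of $T-V(T^\circ)$ \emph{pieces}. A piece is a twig or, in the dense case, the interior of a segment together with its twigs. It has at most $\ell L$ vertices.

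We map each piece randomly. A segment is mapped by a bridge between the images of its ends. Each twig vertex is mapped by an independent step of $P_W$ from the image of its parent, with one exception: a leaf whose parent is mapped into $B$ is \emph{postponed} with probability $1/2$. The \emph{load} of $w$ is the expected number of vertices mapped to $w$.

\begin{claim}\label{cl:load}
There are probability distributions $\nu_u$ on $N_W(u)$, for $u\in B$, with point masses $O(1/k)$ and the following property. If each postponed leaf whose parent has image $u$ is mapped according to $\nu_u$, then all loads are at most $1$.
\end{claim}

\begin{proof}
First ignore the postponed leaves, and fix $w$. Every vertex contributes at most $C/k$ to the load of $w$. So the window vertices contribute $O(\eps)$, and so do the shallow vertices if $T$ is light. If $T$ is heavy, then $P(u,w)\le1/d(u)$, so a shallow vertex $t$ contributes at most $(1+\eps)f_t(\phi(s(t)))$. These terms are bounded by Claim~\ref{cl:skeleton}(ii).

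In the sparse case the deep vertices contribute $O(\eps)$, by~\eqref{eq:deep} and Claim~\ref{cl:skeleton}(iii). In the dense case, \eqref{eq:deep}, \eqref{eq:bridge} and stationarity show that a deep vertex contributes at most $(1+O(\eps))\pi(w)$. They also show that the parent of a deep leaf has law at most $(1+O(\eps))\pi$. If $T$ is heavy, it follows that each deep vertex $t$ contributes at most
\[
(1+O(\eps))\sum_u\pi(u)a_t(u)P(u,w)\le(1+O(\eps))\bar g_t .
\]
By~\eqref{eq:slack} and Claim~\ref{cl:weights}, in every case the load of $w$ is at most $1-\delta+O(\eps)<1$.

Now consider the postponed leaves. For each $u\in B$, split the expected number of postponed leaves with parent at $u$ into portions of size at most $1$. Treat the portions one at a time. Spread each evenly over those vertices of $N_W(u)$ whose current load is at most $1-\eps$. We claim that there are always at least $\eps k$ such vertices. If so, no load ever exceeds $1$, and we let $\nu_u$ be the resulting mixture of uniform distributions.

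The total load is at most $k$. If (a) holds, then $\abs{N_W(u)}\ge(1+\eta_1/2)k$, while at most $k/(1-\eps)$ vertices have load above $1-\eps$. In the regular case, Claim~\ref{cl:skeleton}(iv) shows that the load outside $N(u)$ is at least $\frac12(20\eta k-C\sigma k)\ge9\eta k$. So at most $(1-8\eta)k$ vertices of $N(u)$ have load above $1-\eps$, while $\abs{N_W(u)}\ge(1-2\eta)k$.
\end{proof}

In the random map of a piece, each step hits a given vertex with probability $O(1/k)$, and conditioning on a bridge changes probabilities by a bounded factor. So with probability $1-O(1/k)$ the map embeds the piece together with its attaching edges. Note that the last hyperedge of a bridge differs from the others, since it alone contains the lower end. All hyperedges used meet $W$ in at most one vertex, which is an image of $T^\circ$. In particular, none of them is used by $\phi$.

For each such embedding, form the set consisting of a label for the piece, the images of its vertices, and the hyperedges used. Weight this set by the probability of the embedding. Labels have total weight at most $1$, and so do vertices, by Claim~\ref{cl:load}. A hyperedge receives weight $O(1/k)$ from tree edges inside pieces. It receives weight $O(\Delta/k)$ from tree edges at $T^\circ$, because it contains at most one vertex of $U$. So its total weight is $o(1)$. A pair consisting of a label and a vertex, or of two vertices, has total weight $O(1/k)$.

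By Theorem~\ref{thm:kahn}, all but $o(k)$ pieces can be embedded simultaneously, on distinct vertices and with distinct hyperedges. None of these hyperedges meets $R$. The remaining pieces have $o(k)$ vertices in total. We embed them greedily through $R$ by Claim~\ref{cl:reserve}, first the segments and then the twigs, each time using new vertices of $R$. This gives a Berge copy of $T$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:main}}

Put $\rho=\frac{k-1}{r(r-1)}$. A disjoint union of Steiner systems on $k$ vertices has exactly $\rho n$ hyperedges and no Berge copy of $T$. If the theorem fails for every $\mu$, then there is a sequence of pairs $(\h,T)$ with $\Delta=o(k)$ in which $\h$ has at least $\rho n$ hyperedges, has no Berge copy of $T$, and is not such a union. For each $T$ take $\h$ with $n$ minimal. Then no component of $\h$ is a Steiner system on $k$ vertices, and
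\begin{equation}\label{eq:minimal}
\text{every vertex set $S$ meets at least $\rho\abs S$ hyperedges.}
\end{equation}

By Theorem~\ref{thm:stab}, some set of $(1+o(1))k$ vertices contains only $o(k^2)$ non-adjacent pairs. Deleting $o(k)$ of its vertices, we obtain a set $K$ with $\abs K<k$ in which every vertex has $(1-o(1))k$ neighbours. Put $\alpha=1/(2r^2)$, and let $W\supseteq K$ be the set of vertices with at least $\alpha k$ neighbours in $K$.

Consider a set $W'$ with $K\subseteq W'\subseteq W$. For $z\in W'$, let $m(z)$ be the number of other vertices of $W'$ not adjacent to $z$. Put
\[
\bar m=\frac1k\sum_{z\in W'}m(z),\qquad \kappa(W')=\abs{W'}-\lfloor\bar m/6\rfloor .
\]
If $\abs{W'}=(1+o(1))k$, then $\bar m=o(k)$.

\begin{claim}\label{cl:spanning}
Let $\abs{W'}=(1+o(1))k$ and $v\in W'$. Suppose that every vertex of $W'$ has at least $\alpha k/2$ neighbours in $K\cap N(v)$. Let $\mathcal F$ be a set of $o(k)$ hyperedges containing $v$. Let $T'$ be a tree with root $p$, maximum degree $\Delta'=o(k)$ and at most $\kappa(W')$ vertices. Then $T'$ has an embedding $\phi$ into $W'$ with $\phi(p)=v$ that uses no member of $\mathcal F$.
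\end{claim}

\begin{proof}
By attaching a path we may assume that $T'$ has exactly $\kappa(W')$ vertices. We regard the members of $\mathcal F$ as used from the start. Let $\xi\to0$ so slowly that $\Delta'$, $\bar m$, $\abs{\mathcal F}$ and $\max_{z\in K}m(z)$ are all $o(\xi^4k)$.

The tree $T'$ has at least $k/10$ leaves, or at least $k/10$ disjoint paths on three vertices of degree two. Indeed, if it has fewer than $k/10$ leaves, then its at least $(0.8-o(1))k$ vertices of degree two form at most $k/5$ paths. Choose a set $I$ of $\lceil\xi k\rceil$ vertices, all of them leaves or all of them midpoints of these disjoint paths, avoiding $p$ and its neighbours. Let $S$ consist of $p$, the neighbours of $p$, the neighbours of $I$, and all vertices of degree above $1/\xi$. Then $\abs S=O(\xi k)$ and $S\cap I=\emptyset$.

\smallskip
\emph{Step 1: embedding $S$.} Put $\phi(p)=v$ and treat the other vertices $a\in S$ from the root downwards. Choose $\phi(a)$ uniformly among the vertices of $K$ that are not images and lie in no used hyperedge. If the parent $b$ of $a$ is in $S$, require in addition that $\phi(a)$ is adjacent to $\phi(b)$, and that their hyperedge meets the earlier images and used hyperedges only in $\phi(b)$. The available choices are all but $o(k)$ vertices of $K$, or of $K\cap N(v)$ if $b=p$. Afterwards, every vertex that is not an image lies in at most one used hyperedge.

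Call a vertex $z\in W'\setminus\phi(S)$ \emph{exceptional} if $m(z)>\xi k$, or if the vertices $a\in S\setminus\{p\}$ with $\phi(a)\notin N(z)$ have degree sum above $\xi k$. Each $\phi(a)$ is one of the $m(z)$ non-neighbours of $z$ with conditional probability $O(m(z)/k)$. By Markov's inequality, the set $X$ of exceptional vertices has expected size $O(\bar m/\xi)$.

Say that $t\in I$ \emph{suits} $z$ if $z$ is joined to the images of the neighbours of $t$ by edges lying in distinct hyperedges. Fix $z$ with $m(z)\ge1$, as holds for every exceptional vertex. The image of a neighbour of $t$ satisfies its part of this condition with conditional probability at least $\alpha/3$, and violates it with conditional probability $O(m(z)/k)$. It affects at most $\Delta'$ vertices of $I$.

We apply Chebyshev's inequality for martingales to the parents of $I$ and then, if $I$ consists of midpoints, to their children. The variances are $O(\Delta'\abs I\,m(z)/k)$. Hence the probability that fewer than $(\alpha/4)^2\abs I$ vertices suit $z$ is $O(m(z)\Delta'/(k\abs I))$. Summing over $z$, we can fix an outcome in which $\abs X=O(\bar m/\xi)$ and only $o(\bar m)$ exceptional vertices are suited by so few vertices. We \emph{discard} these exceptional vertices.

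\smallskip
\emph{Step 2: covering exceptional vertices.} Give each hyperedge $h$ the weight $\sum\deg(a)$, summed over $a\in S$ with $\phi(a)\in h$. This is at most $r\Delta'$. Whenever the used hyperedges through a non-image vertex of $W'$ have total weight above $\xi\abs I$, we discard that vertex too.

Go through the vertices $z\in X$ in turn. If $z$ has not been discarded, map to it a vertex $t\in I$ that suits it, is not yet embedded, and needs only unused hyperedges. There are at least $(\alpha/4)^2\abs I-\xi\abs I-\abs X>0$ choices. This step uses at most $2\abs X$ hyperedges, and Step 1 put weight at most $r\Delta'$ on each non-image vertex. So the number of vertices discarded here is $O(\abs X\Delta'/(\xi\abs I))=o(\bar m)$.

Altogether at most $\bar m/6$ vertices are discarded, and hence at most $\lfloor\bar m/6\rfloor$.

\smallskip
\emph{Step 3: the remaining vertices.} Call the $N=(1-o(1))k$ unembedded vertices of $T'$ \emph{free}. They have degree at most $1/\xi$, and their embedded neighbours lie in $S\setminus\{p\}$. By the definition of $\kappa(W')$, we can choose $N$ vertices of $W'$ that are neither images nor discarded. None of them is exceptional. Map the free vertices to them by a uniformly random bijection.

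There are three kinds of bad events, each prescribing at most four values. For each kind we show that the events involving a given free vertex $t$, or a given target $z$, have total probability $o(1)$.

The first kind is $\phi(t)=z$, where $z$ is not joined to the images of the embedded neighbours of $t$ through distinct unused hyperedges. Each such image lies in $K$ and in at most $\Delta'+2\abs X$ used hyperedges. So a given $t$ has $o(k)$ bad targets. A given $z$ is bad for at most $\xi k+\xi\abs I+\abs S=o(k)$ vertices $t$. The three terms account for non-edges, for used hyperedges, and for vertices with two neighbours in $S$.

The second kind maps an edge with two free ends to a non-edge or into a used hyperedge. There are $O(k\bar m+k)$ such pairs of targets, so the total for $t$ is $O((\bar m+1)/(\xi k))=o(1)$. A given $z$ has at most $\xi k$ non-neighbours in $W'$ and lies in at most $1+2\abs X$ used hyperedges. So its total is $O(\xi)$.

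The third kind maps two edges $e,e'$ into one hyperedge, where each has a free end and together they have at least two free ends. Condition on $\phi(t)=z$, and let $e$ be one of the at most $1/\xi$ edges at $t$.
\begin{itemize}
\item At most $2\Delta'$ edges $e'$ meet $e$, and each gives probability $O(1/N)$.
\item If $e'$ is disjoint from $e$ and at least three of the four ends are free, the probability is $O(1/N^2)$.
\item Otherwise $e=ta$ and $e'=t'a'$ are disjoint, with $a,a'$ embedded. Then $\phi(a')$ must lie in $h(z\phi(a))$. This leaves at most $r\Delta'$ choices of $e'$, each with probability $O(1/N)$.
\end{itemize}
The conditional total is $O(\Delta'/(\xi N))=o(1)$. Averaging over $z$ gives the bound for $t$, and averaging over $t$ gives the bound for $z$.

By Theorem~\ref{thm:lll}, some bijection avoids all bad events. It completes the embedding.
\end{proof}

Start with $W'=K$ and add the vertices of $W\setminus K$ one at a time. As long as $\abs{W'}\le3k/2$, each addition increases $\abs{W'}-\bar m/6$ by at least $1/2$. So if $\kappa(W')$ ever reaches $k+1$, it does so after $o(k)$ additions. Then Claim~\ref{cl:spanning}, with $v\in K$, embeds $T$. It follows that $\abs W=(1+o(1))k$ and $\kappa(W)\le k$.

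Put $s=k-\kappa(W)\ge0$, and let $m(z)$ and $\bar m$ refer to $W$. Call a hyperedge \emph{leaving} if it meets both $W$ and its complement. At most $\sum_{z\in W}(\abs W-1-m(z))/(r(r-1))$ hyperedges lie inside $W$. By~\eqref{eq:minimal}, the number $\lambda$ of leaving hyperedges satisfies
\begin{equation}\label{eq:leaving}
r(r-1)\lambda\ge\sum_{z\in W}\bigl(k-\abs W+m(z)\bigr)\ge\sum_{z\in W}\Bigl(s+\frac{m(z)}2\Bigr).
\end{equation}
The second inequality uses $k-\abs W\ge s-\bar m/6$ and $\abs W\le3k$.

If $\lambda=0$, then $s=0$ and $m(z)=0$ for all $z$. So $W$ is a component that is a Steiner system on $k$ vertices, which we have excluded. Hence $\lambda>0$. By~\eqref{eq:leaving}, some $v\in W$ lies in $j\ge1$ leaving hyperedges, where $j\ge(s+m(v)/2)/r^2$.

If $m(v)\le\alpha k/3$, put $W'=W$. Otherwise $j=\Omega(k)$, and we put $W'=K\cup\{v\}$. In both cases $W'$ and $v$ satisfy the hypothesis of Claim~\ref{cl:spanning}. The number $s'=k-\kappa(W')$ satisfies $0\le s'=o(k)$ and $j\ge s'/r^2$.

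\begin{claim}\label{cl:branches}
The tree $T$ has a vertex $p$ such that at most $\min\{j,s'+1\}$ components of $T-p$ together have at least $s'+1$ and at most $k/(4r^3)$ vertices.
\end{claim}

\begin{proof}
Root $T$, and let $q$ be a deepest vertex whose subtree has at least $s'+1$ vertices. If this subtree has at most $k/(4r^3)$ vertices, take it, and let $p$ be the parent of $q$. Otherwise let $p=q$. The subtrees of its at most $\Delta$ children have at most $s'$ vertices each and $\Omega(k)$ vertices in total; in particular $s'\ge1$. Take them in decreasing order of size until their total exceeds $s'$. This total is at most $2s'$. The number taken is at most $\lceil O((s'+1)\Delta/k)\rceil\le\min\{j,s'+1\}$.
\end{proof}

Map $p$ to $v$. Map its neighbours in the chosen components to vertices outside $W$, through distinct leaving hyperedges at $v$. Let $\mathcal F$ be the set of these hyperedges. A vertex outside $W$ has at most $(\alpha+o(1))k$ neighbours in $W$. By~\eqref{eq:minimal} it therefore lies in at least $k/(2r^2)$ hyperedges disjoint from $W$. The chosen components have at most $k/(4r^3)$ vertices, so we can finish embedding them greedily with such hyperedges.

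The rest of $T$ is a tree containing $p$, with at most $k-s'=\kappa(W')$ vertices. Claim~\ref{cl:spanning} embeds it in $W'$, with $p$ mapped to $v$ and without using $\mathcal F$. Its hyperedges meet $W$, so they differ from those used outside $W$. We obtain a Berge copy of $T$, and this contradiction proves Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}

Theorem~\ref{thm:main} has an immediate Ramsey consequence. If the hyperedges of an $r$-uniform Steiner system on more than $q(k-1)+1$ vertices are coloured with $q$ colours, then the largest colour class contains a Berge copy of every tree with $k$ edges and maximum degree at most $\mu k$.

Our proof gives no explicit value of $\mu$, and the theorem only concerns large $k$. In particular, it does not replace Theorem~\ref{thm:GS} for short paths. In view of Remark~\ref{rem:degree}, it is natural to ask whether, for large $k$, the bound holds for all trees of maximum degree at most $k/r$.

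\end{document}
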